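# A short proof of weighted maximal regularity for parabolic systems with mixed regularity in space and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bechtel's theorem on weighted $L^q(L^p)$ maximal regularity for complex systems in divergence form. The coefficients have $\beta+\varepsilon$ derivatives in time and $\alpha+\varepsilon$ in space, where $2\beta+\alpha=1$. Conjugation by $(\mu+\partial_t)^\beta(\mu-\Delta)^{\alpha/2}$ changes the coefficients by an operator of small norm when $\mu$ is large. A contraction argument then reduces the theorem to an estimate for the heat equation. Only classical results of harmonic analysis are quoted.

## 1. Introduction

### The theorem

Let $0<T<\infty$ and consider
$$
\partial_tu-\operatorname{div}(A\nabla u)=f\quad\text{in }(0,T)\times\mathbb R^d,\qquad u(0)=0. \tag{1}
$$
Here $u$ takes values in $\mathbb C^m$, and the $A(t,x)$ are linear maps of $\mathbb C^{m\times d}$ such that, for some $\lambda,\Lambda>0$,
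$$
|A(t,x)|\le\Lambda,\qquad \operatorname{Re}\langle A(t,x)\eta,\eta\rangle\ge\lambda|\eta|^2\quad(\eta\in\mathbb C^{m\times d}). \tag{2}
$$
Let $1<p,q<\infty$, and let $w$ be a Muckenhoupt weight on $\mathbb R$:
$$
[w]_q:=\sup_{I\text{ interval}}\Big(\frac1{|I|}\int_Iw\Big)\Big(\frac1{|I|}\int_Iw^{-1/(q-1)}\Big)^{q-1}\le L .
$$
For $f\in L^q(0,T,w;L^p)$, a *weak solution* is a function $u\in L^q(0,T,w;W^{1,p})$ that satisfies the equation in distributions and has $u(0)=0$. The initial condition makes sense because the equation gives $u\in W^{1,1}(0,T;W^{-1,p})$.

Fix $\alpha,\beta>0$ with $2\beta+\alpha=1$, and fix $0<\varepsilon<\beta$. Let either $r=\infty$, or $r=d/\alpha$ and $p<d/\alpha$. Let $X$ be the space of bounded matrix functions on $\mathbb R^d$ with finite norm
$$
\|a\|_X=\|a\|_{C^\varepsilon}+\sup_{y\ne0}\frac{\|a-a(\cdot-y)\|_{L^r}}{|y|^{\alpha+\varepsilon}} .
$$

**Theorem 1.** *Assume (2) and*
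$$
\|A(t)\|_X\le M,\qquad \|A(t)-A(s)\|_X\le M|t-s|^{\beta+\varepsilon}\qquad(s,t\in[0,T]). \tag{3}
$$
*Then for every $f\in L^q(0,T,w;L^p)$, problem (1) has a unique weak solution, and*
$$
\|\partial_tu\|_{L^q(0,T,w;L^p)}\le C\|f\|_{L^q(0,T,w;L^p)} .
$$
*The constant depends only on $d,m,p,q,\alpha,\varepsilon,\lambda,\Lambda,M,L$ and $T$.*

This contains Bechtel's theorem [B, Theorem 1.1], which assumes
$$
A\in C_t^{\beta+\varepsilon}(H_x^{\alpha+\varepsilon,d/\alpha})\ \text{ if }p<d/\alpha,\qquad A\in C_t^{\beta+\varepsilon}(C_x^{\alpha+\varepsilon})\ \text{ otherwise.}
$$
Indeed, $\varepsilon$ may be decreased in these hypotheses. For $r=\infty$ we have $X=C^{\alpha+\varepsilon}$. For $r=d/\alpha$ the standard embeddings give
$$
H^{\alpha+\varepsilon,d/\alpha}\hookrightarrow C^\varepsilon\cap B^{\alpha+\varepsilon}_{d/\alpha,\infty}\hookrightarrow X .
$$
The constant in [B] also depends on $T$; see Remark 3.5(iv) there.

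A uniformly elliptic matrix never belongs to $L^{d/\alpha}(\mathbb R^d)$, so the Sobolev hypothesis is naturally read modulo constant matrices. Since $X$ contains the constants, Theorem 1 covers this reading too.

### Previous results

For $p=q=2$ and $w=1$ the question is Lions' maximal regularity problem. Ouhabaz and Spina [OS] showed that $A\in C_t^{1/2+\varepsilon}(L^\infty_x)$ suffices. Ellipticity alone does not suffice [BMV], and Niebel [N] showed that $C_t^{1/2}(L_x^\infty)$ does not either. The relation $2\beta+\alpha=1$ is due to Dier and Zacher [DZ] in the Hilbert space case. Fackler [F] treated general $p,q$ without weights, for scalar equations with VMO coefficients in space and more than half a derivative in time.

To my knowledge, [B] contains the only previous proof for all $p,q,w$ and complex systems. It starts from the weak solvability theory of Dong and Kim [DK], and then uses:

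- the Acquistapace–Terreni representation formula;
- the solution of the Kato square root problem, its $L^p$ version, and the $H^\infty$-calculus;
- off-diagonal estimates and uniform $R$-sectoriality;
- a weighted extension of a theorem on operator-valued pseudodifferential operators;
- higher spatial regularity, obtained from commutators, mollified coefficients and difference quotients.

### What is new

The contribution of this note is the proof. Of the five items above it retains only an elementary commutator estimate. It uses no semigroup, resolvent or functional calculus of an elliptic operator with variable coefficients.

We measure $\nabla u$ in the space $Z$ of functions having simultaneously $\beta$ derivatives in time and $\alpha$ in space. Two facts about $Z$ suffice.

1. For the heat equation, a right-hand side in $L^q(w;L^p)+\operatorname{div}Z$ gives $\partial_tu\in L^q(w;L^p)$ and $\nabla u\in Z$ (Lemma 3).
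2. The operator defining $Z$ commutes with $A$ up to an arbitrarily small error (Lemma 4).

One cannot apply that operator directly to (1), because $f$ has no regularity in time. Subtracting the solution of the heat equation removes this obstacle.

Working on the whole time axis and commuting fractional time derivatives with $A$ are ideas from the Hilbert space papers [DZ, AE]. A spatial commutator is used in [B]. Lemma 3 is an instance of the classical mixed derivative theorem.

The argument is in Sections 3 and 4. Like [B], it starts from weak solvability, which could be quoted from [DK]. The case we need has a short standard proof, which we include in Section 5.

## 2. Preliminaries

Put
$$
E=L^q(\mathbb R,w;L^p(\mathbb R^d)),\qquad E^{\pm1}=L^q(\mathbb R,w;W^{\pm1,p}(\mathbb R^d)),
$$
with vector or matrix values as needed. We write $\|\cdot\|$ for the norm of $E$ and $\|\cdot\|_p$ for that of $L^p(\mathbb R^d)$. The Schwartz space $\mathcal S$ is dense in $E$, and $E$ embeds continuously in $\mathcal S'$. Unless indicated otherwise, constants depend only on the data listed in Theorem 1.

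Besides Sobolev embeddings, we use three classical facts.

**(F1) Muckenhoupt's maximal theorem** [G, Theorems 2.1.10 and 7.1.9]. If $k\ge0$ is continuous, decreasing and integrable on $(0,\infty)$, then
$$
\Big\|\int_0^\infty k(s)\phi(\cdot-s)\,ds\Big\|_{L^q(w)}\le C(q,L)\,\|k\|_{L^1}\|\phi\|_{L^q(w)} .
$$

**(F2) Rubio de Francia's extrapolation theorem**, in the form [DK, Theorem 2.5]. There is $L_0=L_0(p,q,L)$ with the following property. If $\|\phi\|_{L^p(v)}\le N\|\psi\|_{L^p(v)}$ for all weights $v$ on $\mathbb R$ with $[v]_p\le L_0$, then $\|\phi\|_{L^q(w)}\le4N\|\psi\|_{L^q(w)}$.

For a smooth scalar or matrix function $b$ of $\eta=(\tau,\xi)\in\mathbb R^{1+d}$ and a positive function $\rho$, write $b\prec\rho$ if $|\eta^\nu\partial^\nu b|\le C_\nu\rho$ for every multi-index $\nu$.

**(F3) The weighted Marcinkiewicz theorem.** If $b\prec1$, then the Fourier multiplier with symbol $b$ is bounded on $E$. The bound depends only on the dimensions, $p,q,L$ and finitely many $C_\nu$.

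For $q=p$ this is Kurtz's theorem [Ku], since $w(t)$ satisfies the Muckenhoupt condition over all axis-parallel rectangles. The general case follows by (F2). (Alternatively, the unweighted Marcinkiewicz theorem shows that the multiplier is a Calderón–Zygmund operator in $t$ with values in $L^p$, and [HH] gives the bound with explicit dependence on $L$.)

We check the hypothesis of (F3) with the following consequences of the product and chain rules.

- If $b_1\prec\rho_1$ and $b_2\prec\rho_2$, then $b_1b_2\prec\rho_1\rho_2$.
- If $b\prec\rho$ and $|b^{-1}|\le C/\rho$, then $b^{-1}\prec1/\rho$. If in addition $b$ is scalar with positive real part, then $b^s\prec\rho^s$ for all real $s$.

Extend $A$ by $A(0)$ for $t<0$ and by $A(T)$ for $t>T$. This preserves (2) and (3). In particular,
$$
|A(z)-A(z')|\le2M|z-z'|^\varepsilon\qquad(z,z'\in\mathbb R^{1+d},\ |z-z'|\le1). \tag{4}
$$
Set
$$
\mathcal H=\partial_t+\kappa-\operatorname{div}A\nabla,\qquad \mathcal H_0=\partial_t+\kappa-\Delta .
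$$

**Proposition 2 (weak solvability).** *There are $\kappa\ge1$ and $C$, depending only on the data, such that for every $h\in E^{-1}$ the equation $\mathcal Hu=h$ has exactly one solution $u\in E^1$, and $\|u\|_{E^1}\le C\|h\|_{E^{-1}}$. If $h$ vanishes for $t<t_0$, then so does $u$.*

The proof, in Section 5, uses only the properties (2) and (4) of $A$. We fix this $\kappa$ in Sections 3 and 4.

## 3. Two lemmas

For a parameter $\mu\ge1$ let
$$
P=\mu+\partial_t,\qquad Q=\mu-\Delta,\qquad D=P^\beta Q^{\alpha/2}.
$$
Thus $D$ is the Fourier multiplier with symbol $\Phi=(\mu+i\tau)^\beta(\mu+|\xi|^2)^{\alpha/2}$. It is an automorphism of $\mathcal S$ and of $\mathcal S'$, and it commutes with derivatives. By (F3), $D^{-1}$ is bounded on $E$ and on $E^1$. Define
$$
Z=D^{-1}E,\qquad \|G\|_Z=\|DG\| .
$$

**Lemma 3 (the heat equation).** *If $v\in\mathcal S'$ and $\mathcal H_0v=f+\operatorname{div}G$ with $f\in E$ and $G\in Z$, then*
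$$
\|\partial_tv\|+\|\nabla v\|_Z\le C_\mu\big(\|f\|+\|G\|_Z\big).
$$

*Proof.* Let $\sigma_0=\kappa+i\tau+|\xi|^2$. Up to constant factors, $\partial_tv$ and $D\nabla v$ are obtained from $f$ and $DG$ by the multipliers
$$
\frac{\tau}{\sigma_0},\qquad\frac{\tau\xi_j}{\Phi\sigma_0},\qquad\frac{\Phi\xi_j}{\sigma_0},\qquad\frac{\xi_j\xi_k}{\sigma_0}.
$$
Put $\rho_1=1+|\tau|$ and $\rho_2=1+|\xi|^2$. Since $\alpha/2=1/2-\beta$, we have
$$
\tau\prec\rho_1,\qquad \xi_j\prec\rho_2^{1/2},\qquad \Phi^{\pm1}\prec\big(\rho_1^\beta\rho_2^{1/2-\beta}\big)^{\pm1},\qquad \sigma_0^{-1}\prec(\rho_1+\rho_2)^{-1}.
$$
Hence each of the four multipliers is
$$
\prec\ \frac{\rho_1^\theta\rho_2^{1-\theta}}{\rho_1+\rho_2}\le1,
$$
with $\theta=1,\ 1-\beta,\ \beta,\ 0$ respectively. Apply (F3). ∎

**Lemma 4 (the coefficients).** *The operator $K=DAD^{-1}-A$ is bounded on $E$, and*
$$
\|K\|_{E\to E}\le C\mu^{-\varepsilon/2}
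$$
*with $C$ independent of $\mu\ge1$.*

*Proof.* The map $K:E\to\mathcal S'$ is continuous, so it suffices to estimate it on $\mathcal S$.

Let $B$ be $P$ or $Q$. The corresponding semigroups are
$$
e^{-sP}h=e^{-\mu s}h(\cdot-s),\qquad e^{-sQ}h=e^{-\mu s}\gamma_s*_xh,
$$
where the translation is in time and $\gamma_s$ is the heat kernel. For $0<\theta<1$ and $c_\theta=\theta/\Gamma(1-\theta)$ we have the standard formulas
$$
B^{-\theta}h=\frac1{\Gamma(\theta)}\int_0^\infty e^{-sB}h\,\frac{ds}{s^{1-\theta}},\qquad
B^\theta h=c_\theta\int_0^\infty(h-e^{-sB}h)\,\frac{ds}{s^{1+\theta}}. \tag{5}
$$
They follow by Fourier transformation from the same identities for complex numbers with positive real part. For $h\in\mathcal S$ the integrals converge in $\mathcal S$; in the second one, every seminorm of $h-e^{-sB}h$ is $O(\min\{s,1\})$. By transposition, (5) also holds weakly for $h\in\mathcal S'$.

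Let $b:\mathcal S\to\mathcal S'$ be continuous and linear. Applying the second formula to $bh$ and to $h$ gives
$$
[B^\theta,b]h=c_\theta\int_0^\infty[b,e^{-sB}]h\,\frac{ds}{s^{1+\theta}}\qquad(h\in\mathcal S). \tag{6}
$$
We use this identity once in space and once in time.

*Space.* For $a\in X$ put $\tilde a=Q^{\alpha/2}aQ^{-\alpha/2}$. Let $g\in\mathcal S(\mathbb R^d)$, $h=Q^{-\alpha/2}g$ and $1/p^*=1/p-1/r$. By (5), $|h|\le(1-\Delta)^{-\alpha/2}|g|$. The embedding $H^{\alpha,p}\hookrightarrow L^{p^*}$ therefore gives $\|h\|_{p^*}\le C\|g\|_p$, uniformly in $\mu$. Now
$$
[a,e^{-sQ}]h(x)=e^{-\mu s}\int_{\mathbb R^d}\gamma_s(y)\big(a(x)-a(x-y)\big)h(x-y)\,dy .
$$
By the inequalities of Minkowski and Hölder,
$$
\|[a,e^{-sQ}]h\|_p\le e^{-\mu s}\|a\|_X\|h\|_{p^*}\int_{\mathbb R^d}\gamma_s(y)|y|^{\alpha+\varepsilon}dy
\le Ce^{-\mu s}s^{(\alpha+\varepsilon)/2}\|a\|_X\|g\|_p .
$$
Since $(\tilde a-a)g=[Q^{\alpha/2},a]h$, identity (6) yields
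$$
\|\tilde a-a\|_{L^p\to L^p}\le C\|a\|_X\int_0^\infty e^{-\mu s}s^{\varepsilon/2-1}ds\le C\mu^{-\varepsilon/2}\|a\|_X .
$$
The map $a\mapsto\tilde a$ is linear. Taking $a=A(t)$ and then $a=A(t)-A(t-s)$, we obtain from (3)
$$
\|\tilde A(t)-A(t)\|_{L^p\to L^p}\le C\mu^{-\varepsilon/2},\qquad
\|\tilde A(t)-\tilde A(t-s)\|_{L^p\to L^p}\le Cs^{\beta+\varepsilon}. \tag{7}
$$

*Time.* Let $\tilde A$ act on $E$ pointwise in $t$. For $g\in\mathcal S(\mathbb R^{1+d})$ and $h=P^{-\beta}g$,
$$
Kg=P^\beta\tilde AP^{-\beta}g-Ag=(\tilde A-A)g+[P^\beta,\tilde A]h .
$$
The first term has norm at most $C\mu^{-\varepsilon/2}\|g\|$ by (7). For the second, note that
$$
\big([\tilde A,e^{-sP}]h\big)(t)=e^{-\mu s}\big(\tilde A(t)-\tilde A(t-s)\big)h(t-s).
$$
Thus (6) and (7) give
$$
\big\|\big([P^\beta,\tilde A]h\big)(t)\big\|_p\le C\int_0^\infty e^{-\mu s}s^{\varepsilon-1}\|h(t-s)\|_p\,ds .
$$
By (F1), $\|[P^\beta,\tilde A]h\|\le C\mu^{-\varepsilon}\|h\|$. Finally, $\|h\|\le C\mu^{-\beta}\|g\|$ by (5) and (F1). ∎

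## 4. Proof of Theorem 1

The operator $\mathcal H$ does not depend on $\mu$. By Proposition 2 and Lemma 4 we can therefore fix $\mu$, depending only on the data, such that
$$
\|\mathcal H^{-1}\operatorname{div}K\nabla\|_{E^1\to E^1}\le\tfrac12 . \tag{8}
$$
Lemma 4 also gives
$$
\|(A-I)G\|_Z=\|(A+K-I)DG\|\le C\|G\|_Z\qquad(G\in Z). \tag{9}
$$
We first work on the whole time axis. Let $f\in E$ and $u=\mathcal H^{-1}f\in E^1$.

**Step 1: the gradient belongs to $Z$.** Put $v=\mathcal H_0^{-1}f$, which lies in $E^1$ by (F3), and put $G=(A-I)\nabla v$. Then
$$
\mathcal H(u-v)=\operatorname{div}G,
$$
and Lemma 3 and (9) give $\|\nabla v\|_Z+\|G\|_Z\le C\|f\|$.

By (8) and the contraction principle, there is $y\in E^1$ with
$$
y=\mathcal H^{-1}\operatorname{div}(DG+K\nabla y),\qquad \|y\|_{E^1}\le C\|DG\|\le C\|f\| .
$$
Since $A+K=DAD^{-1}$, this equation says that
$$
(\partial_t+\kappa)y-\operatorname{div}(DAD^{-1}\nabla y)=\operatorname{div}DG\quad\text{in }\mathcal S'.
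$$
Applying $D^{-1}$ gives $\mathcal H(D^{-1}y)=\operatorname{div}G$. As $D^{-1}y\in E^1$, uniqueness in Proposition 2 shows that $D^{-1}y=u-v$. Hence $\nabla u\in Z$ and
$$
\|\nabla u\|_Z\le\|\nabla v\|_Z+\|\nabla y\|\le C\|f\| .
$$

**Step 2: the time derivative belongs to $E$.** Rewrite $\mathcal Hu=f$ as
$$
\mathcal H_0u=f+\operatorname{div}\big((A-I)\nabla u\big).
$$
Lemma 3, (9) and Step 1 give
$$
\|\partial_tu\|\le C\big(\|f\|+\|\nabla u\|_Z\big)\le C\|f\| . \tag{10}
$$

**Step 3: the finite interval.** Given $f\in L^q(0,T,w;L^p)$, extend it by zero and let $U=\mathcal H^{-1}(e^{-\kappa t}f)$. This function vanishes for $t<0$ and is continuous with values in $W^{-1,p}$. So $u=e^{\kappa t}U|_{(0,T)}$ is a weak solution of (1). Since $\partial_tu=e^{\kappa t}(\partial_tU+\kappa U)$, Proposition 2 and (10) give
$$
\|\partial_tu\|_{L^q(0,T,w;L^p)}\le Ce^{\kappa T}\|f\|_{L^q(0,T,w;L^p)} .
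$$

For uniqueness, let $u$ be a weak solution with $f=0$, and let $0<t_0<T$. Choose a smooth function $\chi(t)$ that equals $1$ for $t\le t_0$ and vanishes near $[T,\infty)$. Extend $U=\chi e^{-\kappa t}u$ by zero outside $(0,T)$. Then $U\in E^1$, and $\mathcal HU=\chi'e^{-\kappa t}u$ because $u(0)=0$. The right-hand side vanishes for $t<t_0$, hence so does $U$ by Proposition 2. As $t_0$ was arbitrary, $u=0$. ∎

## 5. Proof of Proposition 2

This is the standard method of freezing the coefficients, as in [Kr], combined with extrapolation, as in [DK].

**Constant coefficients.** Let $A$ be constant and let $\kappa\ge1$ be arbitrary. The symbol of $\mathcal H$ is $\sigma=\kappa+i\tau+\ell(\xi)$, where $\ell(\xi)e=(A(e\otimes\xi))\xi$ for $e\in\mathbb C^m$. By (2),
$$
(\kappa+\lambda|\xi|^2)|e|\le|\sigma e|,\qquad |\tau||e|\le|\sigma e|+(\kappa+\Lambda|\xi|^2)|e|\le C|\sigma e| .
$$
Hence $\sigma^{-1}\prec(\kappa+|\tau|+|\xi|^2)^{-1}$, uniformly in $\kappa$. Apply (F3) to $\kappa\sigma^{-1}$, $\sqrt\kappa\,\xi_j\sigma^{-1}$ and $\xi_j\xi_k\sigma^{-1}$. For $g,G\in E$, the unique solution $u\in\mathcal S'$ of $\mathcal Hu=g+\operatorname{div}G$ then satisfies
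$$
\sqrt\kappa\|u\|+\|\nabla u\|\le C\big(\kappa^{-1/2}\|g\|+\|G\|\big), \tag{11}
$$
with $C$ independent of $\kappa$.

**An a priori estimate for $q=p$.** Now let $A$ satisfy (2) and (4), and let $u\in C_c^\infty(\mathbb R^{1+d})$. Write $\mathcal Hu=g+\operatorname{div}G$ with $\|g\|+\|G\|\le C\|\mathcal Hu\|_{E^{-1}}$. For example, take $g=(1-\Delta)^{-1}\mathcal Hu$ and $G=-\nabla g$.

For $0<\delta\le1$, choose a smooth $\zeta$ supported in the ball of radius $\delta$ about $0\in\mathbb R^{1+d}$, with $\int|\zeta|^p=1$. Put $\zeta_z=\zeta(\cdot-z)$. The product rule gives
$$
\begin{aligned}
\big(\partial_t+\kappa-\operatorname{div}A(z)\nabla\big)(\zeta_zu)
={}&\zeta_zg+u\,\partial_t\zeta_z-(G+A\nabla u)\nabla\zeta_z\\
&+\operatorname{div}\big(\zeta_zG+\zeta_z(A-A(z))\nabla u-A(z)(u\otimes\nabla\zeta_z)\big).
\end{aligned}
$$
With $\psi_z=|\zeta_z|+|\partial_t\zeta_z|+|\nabla\zeta_z|$, estimates (11) and (4) yield
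$$
\sqrt\kappa\|\zeta_zu\|+\|\zeta_z\nabla u\|\le C\delta^\varepsilon\|\zeta_z\nabla u\|+C\big\|\psi_z\big(|g|+|G|+|u|+\kappa^{-1/2}|\nabla u|\big)\big\| .
$$
Take $L^p(dz)$ norms. Since $q=p$, Fubini's theorem gives $\int\|\zeta_zh\|^p\,dz=\|h\|^p$ and $\int\|\psi_zh\|^p\,dz=C_\delta\|h\|^p$. Therefore
$$
\sqrt\kappa\|u\|+\|\nabla u\|\le C\delta^\varepsilon\|\nabla u\|+C_\delta\big(\|g\|+\|G\|+\|u\|+\kappa^{-1/2}\|\nabla u\|\big),
$$
where $C$ is independent of $\delta$ and $\kappa$, and $C_\delta$ is independent of $\kappa$. Choose $\delta$ with $C\delta^\varepsilon\le1/4$, and then $\kappa$ with $C_\delta\le\sqrt\kappa/4$. Absorbing terms, we get
$$
\|u\|_{E^1}\le C\|\mathcal Hu\|_{E^{-1}}\qquad(u\in C_c^\infty). \tag{12}
$$
Both $\kappa$ and $C$ depend on the weight only through an upper bound for its characteristic.

**General $q$.** Fix $\kappa$ so that (12) holds with time exponent $p$ for all weights $v$ with $[v]_p\le L_0$. Apply (F2) to $\phi(t)=\|u(t)\|_{W^{1,p}}$ and $\psi(t)=\|\mathcal Hu(t)\|_{W^{-1,p}}$. This proves (12) for the given $q$ and $w$.

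Let $V=\{u\in E^1:\partial_tu\in E^{-1}\}$ with its natural norm. By cutoff and mollification, $C_c^\infty$ is dense in $V$. Using the equation to estimate $\partial_tu$, we obtain
$$
\|u\|_V\le C\|\mathcal Hu\|_{E^{-1}}\qquad(u\in V). \tag{13}
$$
Every $u\in E^1$ with $\mathcal Hu\in E^{-1}$ belongs to $V$. So (13) gives the uniqueness and the estimate in Proposition 2.

**Existence and support.** The matrices $(1-\theta)I+\theta A$, $0\le\theta\le1$, satisfy (2) and (4) with common constants. We may thus choose one $\kappa$ and one $C$ such that (13) holds for all the corresponding operators $\mathcal H_\theta$.

For $t_0\in[-\infty,\infty)$, let $V_{t_0}\subset V$ and $E^{-1}_{t_0}\subset E^{-1}$ be the closed subspaces of functions vanishing for $t<t_0$. Each $\mathcal H_\theta$ maps $V_{t_0}$ boundedly into $E^{-1}_{t_0}$. The heat operator $\mathcal H_0$ is onto, by (11) and because its inverse is convolution with $\mathbf 1_{t>0}\,e^{-\kappa t}\gamma_t(x)$. By the method of continuity, $\mathcal H_1=\mathcal H$ is onto as well. The case $t_0=-\infty$ gives existence, and finite $t_0$ gives the last assertion of Proposition 2. ∎
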